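# A short proof of de Carvalho's zero-entropy quotient theorem, in its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carvalho stated that collapsing the zero-entropy continua of a primitive Markov thick graph map gives a generalized pseudo-Anosov homeomorphism of the same surface. We give a short proof that uses no train tracks, no smoothness and no analysis of side identifications. In positive genus the statement needs a correction: the quotient is the same surface if and only if a finite connectivity condition holds, and this condition can fail on the torus. The same argument proves his theorem that the complex structure extends across the accumulation points of singularities.

## 1. Statement and background

Let $S$ be a closed connected oriented surface. A *thick graph* $\mathbb G\subset S$ is a compact subsurface made of finitely many disjoint closed discs, the *junctions*, and finitely many disjoint *strips* $R_i=[0,1]^2$, with positively oriented coordinates. The strips meet the union $V$ of the junctions exactly in their vertical sides, the *gates*. As in [C, Theorem 3.1], $S\setminus\mathbb G$ is a single open disc.

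A *Markov thick graph map* is an orientation-preserving homeomorphism $F$ of $S$. We use only the following parts of its definition in [C].

- **(M1)** $F(\mathbb G)\subset\operatorname{int}\mathbb G$, and the backward orbit of every point outside $\mathbb G$ converges to a fixed point.
- **(M2)** $F$ maps junctions into junctions and gates into gates. It maps each vertical segment of a strip into a vertical segment or a junction.
- **(M3)** The image of a strip crosses the strips finitely many times. On each crossing $F$ is affine, with diagonal derivative.
- **(M4)** The interior of each periodic junction is attracted to a periodic orbit.

The transition matrix $M$ counts crossings. We assume that it is irreducible and aperiodic. As in [CH1] we exclude $M=(1)$, so its Perron–Frobenius eigenvalue satisfies $\lambda>1$.

For compact $K$, Bowen's entropy $h_F(K)$ is the limit, as $\epsilon\to0$, of the exponential growth rate of the largest $(n,\epsilon)$-separated subsets of $K$. It is monotone in $K$, and $h_F(F(K))=h_F(K)$. We say that $K$ has *zero entropy* if $h_F(K)=h_{F^{-1}}(K)=0$. Write $x\sim y$ if some zero-entropy continuum contains both points. Let $\pi:S\to X=S/{\sim}$ be the quotient map and $\Phi$ the induced homeomorphism.

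A surface homeomorphism is *generalized pseudo-Anosov* if it preserves two transverse measured foliations and scales their measures by $\lambda^{\pm1}$. The singularities must be $k$-pronged, $k\ge1$, except for finitely many accumulation points of pronged singularities.

Call two gates of a junction *linked* if some $F^n(R_i)$, $n\ge1$, passes through the junction from one to the other. Call $F$ *filling* if any two gates of the same junction are joined by a chain of links. This is a finite check, because the links are the forward images of those with $n=1$.

**Theorem.** *Let $F$ be as above.*

**(a)** *$X$ is homeomorphic to $S$ if and only if $F$ is filling. This always holds when $S$ is the sphere.*

**(b)** *In every case, $X$ is obtained from a closed connected orientable surface $\hat X$ by identifying finitely many points, and $\Phi$ lifts to a generalized pseudo-Anosov homeomorphism of $\hat X$ with stretch factor $\lambda$. If $F$ is filling, then $\hat X=X$.*

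**(c)** *The complex structure defined by the foliations, away from the accumulation points of singularities, extends uniquely to $\hat X$. The foliations are the trajectories of an integrable quadratic differential.*

### Previous results

Theorem 3.1 of [C] asserts that $X\cong S$ and that $\Phi$ is generalized pseudo-Anosov, without the filling hypothesis. Its proof is deferred there. Instead, [C] builds a model from an infinite train track and sketches (c) for it as Theorem 5.3.

De Carvalho and Hall carried out that construction for unimodal maps [CH1], and gave a general criterion for extending the complex structure on glued polygons [CH2]. De Carvalho and Paternain [CP] used Pesin theory to prove that $\sim$ is upper semicontinuous for $C^{1+\alpha}$ diffeomorphisms.

Bonatti and Jeandenans [BL] obtained pseudo-Anosov quotients of Smale diffeomorphisms without impasses. The strongest previous result I know is Mello's extension [M], which I quote from its abstract and from the account in [BCH]. For a class of Smale diffeomorphisms that allows impasses, the zero-entropy quotient is generalized pseudo-Anosov on a closed surface, possibly with identified points. Thus the form of conclusion (b) is due to him.

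### What is new

The main contribution is the proof. The iterates of finitely many open rectangles already form an invariant flat atlas on most of $X$. One covering estimate shows that the remainder consists of conformal punctures. The pronged singularities then come from the local form of a meromorphic quadratic differential. We never describe the singular equivalence classes, the invariant laminations or the pattern of gluings, and we use none of the results above.

We also obtain the criterion (a) and a counterexample (§7) to the uncorrected statement. So the statement in [C] is proved here in exactly the cases in which it is true.

Three ideas are borrowed. The Perron–Frobenius rectangles, and an analogue of the filling condition, appear in [BH]. The maps in §2 are constant-slope semiconjugacies as in [MT]. The use of length and area at punctures is in [C], where it is credited to Gardiner.

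Besides textbook results, we use the theorem of Moore and Roberts–Steenrod. All homology and Čech cohomology has coefficients in $\mathbb Z/2$.

> **[RS]** If a closed equivalence relation on a closed connected surface has at least two classes, and every class is a continuum with $\check H^1=0$, then the quotient is homeomorphic to the surface.

## 2. Rectangles

A *crossing* $e$ from $s(e)=i$ to $t(e)=j$ is the closure of a component of $(R_i\setminus V)\cap F^{-1}(R_j\setminus V)$. On it,
$$F(\xi_e(x),y)=(x,\eta_e(y)),$$
where $\xi_e$ and $\eta_e$ are affine injections of $[0,1]$ into itself.

If $F$ maps a vertical segment into a gate, then near the midpoint it maps one side of the segment into a strip and the other into a junction. Hence distinct crossings are disjoint, and by (M2) every gate lies in a crossing.

The points of $\operatorname{int}\mathbb G$ that lie in no crossing form an open set. This set contains $\operatorname{int}V$, and it is mapped into $V$, hence into $\operatorname{int}V$. This gives a no-return property.

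> **(NR)** If a point of $\operatorname{int}\mathbb G$ lies in no crossing, then all its later iterates lie in $\operatorname{int}V$.

Let $\gamma=e_1\cdots e_n$ be a path of crossings, so $t(e_k)=s(e_{k+1})$. The points that follow $\gamma$ form a subrectangle of full height, an *$n$-column*. Its image under $F^n$ has full width and is an *$n$-row*. For large $n$ every strip contains at least two disjoint $n$-columns and two disjoint $n$-rows. So the widths of $n$-columns and the heights of $n$-rows tend to zero uniformly.

**Trimming.** Let $H_j$ be the set of heights in $R_j$ that belong to an $n$-row for every $n$. It is a compact subset of $(0,1)$ with more than one point, and $H_j=\bigcup_{t(e)=j}\eta_e(H_{s(e)})$. Put
$$Q_j=[0,1]\times[\min H_j,\max H_j],\qquad Q=\bigcup_j Q_j\subset\operatorname{int}\mathbb G,$$
and rescale each $Q_j$ to $[0,1]^2$. From now on, columns are intersected with $Q$, and rows are their images.

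The picture is now symmetric in time. Each vertical side of $Q$ lies in a 1-column, and each horizontal side lies in a 1-row. So $F$ maps vertical sides into vertical sides, and $F^{-1}$ maps horizontal sides into horizontal sides. The iterated images shrink, so every point of $\partial Q$ is asymptotic to a periodic orbit in at least one direction of time.

By (NR), if $x\in Q$ and $F^n(x)$ lies in a strip, $n\geq1$, then $x$ lies in an $n$-column and $F^n(x)$ lies in the corresponding $n$-row.

**Closing the gaps.** Choose positive vectors with
$$\lambda u_i=\sum_{s(e)=i}u_{t(e)},\qquad \lambda v_j=\sum_{t(e)=j}v_{s(e)}.$$
Let $P$ be the disjoint union of the rectangles $P_i=[0,u_i]\times[0,v_i]$. These equations give affine maps
$$\bar\xi_e:[0,u_{t(e)}]\to[0,u_{s(e)}],\qquad \bar\eta_e:[0,v_{s(e)}]\to[0,v_{t(e)}]$$
of slopes $\pm1/\lambda$ whose images tile the target intervals, in the same order and with the same orientations as the $\xi_e$ and $\eta_e$.

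There are continuous nondecreasing surjections $\alpha_i:[0,1]\to[0,u_i]$ and $\beta_i:[0,1]\to[0,v_i]$ such that
$$\alpha_{s(e)}\circ\xi_e=\bar\xi_e\circ\alpha_{t(e)},\qquad \beta_{t(e)}\circ\eta_e=\bar\eta_e\circ\beta_{s(e)}.$$
Indeed, insert any continuous nondecreasing surjections on the right. The equations define new ones on the left, extended by constants across the gaps. This operation contracts the uniform distance by $1/\lambda$, so it has a fixed point.

Define $\phi:Q\to P$ by $\phi=\alpha_i\times\beta_i$ on $Q_i$, and put $D=\operatorname{diag}(\lambda,\lambda^{-1})$. The images of the $n$-columns tile $P$, as do the images of the $n$-rows. We call them the columns and rows of $P$. On the column $\gamma$ of $Q$,
$$\phi\circ F^n=T_\gamma\circ\phi,\tag{1}$$
where $T_\gamma$ maps a column of $P$ affinely onto a row. Its derivative is $\pm D^n$, because $F$ preserves orientation.

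The outermost $n$-columns and $n$-rows of $Q$ become arbitrarily thin, and their images are nondegenerate rectangles. Hence
$$\phi^{-1}(\partial P)=\partial Q.\tag{2}$$

## 3. The zero-entropy classes

Put
$$W=\bigcup_{n\in\mathbb Z}F^n(\operatorname{int}Q),\qquad A=S\setminus W,\qquad A^\pm=S\setminus\bigcup_{n\ge0}F^{\mp n}(\operatorname{int}Q).$$
The sets $A^\pm$ are compact, $F^{\pm1}(A^\pm)\subset A^\pm$, and $A=A^+\cap A^-$.

The open set $W$ is connected, since $F^n(\operatorname{int}Q_i)$ meets $\operatorname{int}Q_j$ for all $i,j$ and all large $n$. Every component of $A$ meets $\overline W$, since otherwise it would be both open and closed in $S$.

**Lemma 1.** $h_F(A^+)=h_{F^{-1}}(A^-)=0$.

*Proof.* By the variational principle and Poincaré recurrence, it suffices to show that a point $x\notin\operatorname{int}Q$ which is recurrent in both directions is periodic. For this it suffices that $x$ be asymptotic to a periodic orbit in one direction.

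That follows from (M1) if the orbit of $x$ leaves $\mathbb G$, and from (M4) if it meets $\operatorname{int}V$. Otherwise, by (M1) and (NR), the whole orbit lies in the crossings. Then the height of $x$ belongs to some $H_j$, so $x\in Q$. Thus $x\in\partial Q$, and it is again asymptotic to a periodic orbit. ∎

**Lemma 2.** *Every fibre $K$ of $\phi$ has zero entropy.*

*Proof.* The fibre is a product of two closed intervals, possibly degenerate. If it lies in an $n$-column for every $n$, then it is a vertical segment or a point. In that case $\operatorname{diam}F^n(K)\to0$, so $h_F(K)=0$.

Otherwise take the largest $n\ge0$ such that $K$ lies in an $n$-column. By (1), $\phi$ is constant on $F^n(K)$. By (1) and (2), an interval on which $\alpha_i$ is constant either lies in the base of a given 1-column or misses the interior of that base. So $F^n(K)$ lies in the closure of a gap between two 1-columns. By (NR), $F$ maps the gap into $A^+$, and hence maps its closure there too. Lemma 1 gives $h_F(K)=0$.

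The same argument with rows and $A^-$ gives $h_{F^{-1}}(K)=0$. ∎

Let $\psi:S\to P/\partial P$ be the continuous map that equals $\phi$ on $\operatorname{int}Q$ and sends everything else to the collapsed point.

**Proposition 3.** *A continuum $K$ has zero entropy if and only if $\psi\circ F^n$ is constant on $K$ for every $n\in\mathbb Z$. The classes of $\sim$ are the components of $A$ and the sets $F^n(\phi^{-1}(z))$ with $z\in\operatorname{int}P$ and $n\in\mathbb Z$. The relation $\sim$ is closed.*

*Proof.* Suppose that every $\psi\circ F^n$ is constant on $K$. Then either $K\subset A$, or some iterate of $K$ lies in a fibre over $\operatorname{int}P$. So $K$ has zero entropy by Lemmas 1 and 2.

Conversely, replace $K$ by an iterate and suppose that $\psi(K)$ is not a point. This continuum contains some $z\in\operatorname{int}P_i$ and meets the boundary of every small square centred at $z$. So one coordinate projection of $\phi(K\cap Q_i)$ has positive Lebesgue measure.

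Suppose it is the horizontal projection. The $n$-columns of $P_i$ have width $O(\lambda^{-n})$. So for some $c>0$ the projection meets the interiors of the bases of at least $c\lambda^n$ of them. Since $\alpha_i$ is monotone, $K$ meets the corresponding columns of $Q_i$.

Points in different $n$-columns visit different crossings at some time less than $n$. The crossings are disjoint compact sets, so these points are $(n,\epsilon)$-separated for a fixed $\epsilon$. Thus $h_F(K)\ge\log\lambda$. For the vertical projection, rows give $h_{F^{-1}}(K)\ge\log\lambda$ in the same way.

This proves the criterion, and the description of the classes follows. The criterion passes to Hausdorff limits of continua, so $\sim$ is closed. ∎

In particular, $X$ is compact and metrizable.

## 4. The flat structure

By Lemma 2 there is a continuous map $q:P\to X$ with $q\circ\phi=\pi|_Q$. By Proposition 3, $q$ restricts to an open embedding of $\operatorname{int}P$, and it identifies no interior point with a boundary point. By (1),
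$$\Phi^n\circ q=q\circ T_\gamma\quad\text{on the $n$-column $\gamma$ of $P$.}\tag{3}$$

The set $Y=\pi(W)$ is open, connected and invariant. It is dense, because every class meets $\overline W$. By (3) the compact set $q(P)$ is invariant, so it contains $Y$. Hence $q$ is onto.

Place the rectangles $P_i$ far apart in $\mathbb C$ by translations. Cover $Y$ by the charts
$$\chi_n=D^{-n}\circ q^{-1}\circ\Phi^n\quad\text{on}\quad Y_n=\Phi^{-n}(q(\operatorname{int}P)),\qquad n\in\mathbb Z.$$

Consider $\chi_n\circ q$ on the relatively open set $q^{-1}(Y_n)\subset P$. By (3), it has the form $z\mapsto\pm z+c$ on each $n$-column, or on each $|n|$-row if $n<0$. Two such maps that agree along a segment are equal. So $\chi_n\circ q$ has this form locally everywhere on its domain, including at points of $\partial P$.

The same therefore holds for $\chi_n\circ\chi_0^{-1}$, and hence for every transition map
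$$\chi_{n+m}\circ\chi_m^{-1}=D^{-m}\circ(\chi_n\circ\chi_0^{-1})\circ D^m.$$
Thus $Y$ is a Riemann surface with a nowhere vanishing holomorphic quadratic differential $\omega=dz^2$. Its area equals that of $P$. Since $\chi_n\circ\Phi=D\circ\chi_{n+1}$, the map $\Phi$ is affine on $Y$ with derivative $\pm D$.

It remains to control $Z=q^{-1}(X\setminus Y)$, a compact subset of $\partial P$. It contains the corners of $P$, because the whole orbit of a corner of $Q$ lies in $\partial Q$.

**Lemma 4.** *There is a constant $C$ such that, for each $n\ge1$, the set $Z$ is covered by at most $Cn$ points and at most $C$ segments of length at most $C\lambda^{-n}$. Consequently $Z$ and $X\setminus Y=q(Z)$ are countable and have finitely many accumulation points.*

*Proof.* The maps $T_e$ define a self-map $T$ of the union of the vertical sides of $P$. It contracts each side by $1/\lambda$. Let $Z_v$ be the part of $Z$ on these sides, and let $E$ be the finite set of corners of 1-rows.

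Any $z\in Z_v$ equals $T_e(z')$ for some $z'$ on a vertical side of a 1-column $e$. By (3), $z'\in Z\subset\partial P$. So either $z'\in Z_v$, or $z'$ is a corner of that column. Hence $Z_v\subset E\cup T(Z_v)$, and by induction
$$Z_v\subset E\cup T(E)\cup\dots\cup T^{n-1}(E)\cup T^n(Z_v).$$
The horizontal sides are treated in the same way with the maps $T_e^{-1}$. This gives the cover.

For every $n$, all accumulation points of $Z$ lie in the $C$ short segments. So there are at most $C$ of them. ∎

**Lemma 5.** *$Y$ carries a conformal metric $\sigma$ of finite area in which every path tending to $X\setminus Y$ has infinite length.*

*Proof.* Fix $\delta>0$ smaller than $e^{-e}$ and than every side of $P$. Put $\rho(z)=\min(\delta,\operatorname{dist}(z,Z))$ on $P$. We first show that $\rho$ descends to $X$.

Let $q(z)=q(z')\in Y$ with $z\ne z'$. Both points lie on sides of $P$ and are not corners. These sides are parallel, since otherwise $q$ would identify a boundary point near $z'$ with an interior point near $z$.

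The components of $\partial P\setminus Z$ through $z$ and $z'$ are open segments with ends in $Z$. Under $q$ they therefore parametrize, at unit speed, the same maximal geodesic through $q(z)$. So $z$ and $z'$ are at the same distance $t$ from the nearer end of their segments. Since the corners lie in $Z$, we get $\rho(z)=\min(\delta,t)=\rho(z')$.

Thus $\rho$ is a continuous function on $X$ that vanishes exactly off $Y$. A point of $Y$ has finitely many preimages, and small discs or half-discs around them cover a neighbourhood of it, each isometrically. So $\rho$ is 1-Lipschitz along paths in $Y$. Put
$$\sigma=\frac{|dz|}{\rho\,L\log L},\qquad L=\log(1/\rho).$$
The $\sigma$-length of a path is at least the variation of $\log\log L$ along it. This is infinite if $\rho\to0$.

By Lemma 4, the set $\{\rho\le\lambda^{-n}\}$ has Euclidean area $O(n\lambda^{-2n})$. So the shell $\{\lambda^{-n-1}<\rho\le\lambda^{-n}\}$ has $\sigma$-area $O\big(1/(n\log^2n)\big)$, which is summable. ∎

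## 5. The topology of the quotient

Let $B$ be a compact union of components of $A$. Its complement is connected, because it consists of $W$ together with connected sets that meet $\overline W$. The duality isomorphism $H_1(S,S\setminus B)\cong\check H^1(B)$ therefore gives an exact sequence
$$H_1(S\setminus B)\to H_1(S)\to\check H^1(B)\to0.\tag{4}$$

Call a class *essential* if its $\check H^1$ is nonzero. The classes in $W$ are points, arcs or discs, so essential classes are components of $A$. **If no class is essential, then $X\cong S$ by [RS]**, and we put $\hat X=X$. By (4), this is always the case on the sphere.

**When essential classes exist.** Applying (4) to finite unions shows that there are at most $\dim H_1(S)$ of them. Let $B$ be their union, an invariant set.

By duality, $S\setminus B$ has finite-dimensional homology. By the classification of surfaces [Ri], it is a closed connected orientable surface $\hat S$ with finitely many points removed. The map $F$ permutes the ends of $S\setminus B$, so it extends to $\hat S$. Each end accumulates on a single class, so $\pi$ extends continuously to $\hat S$ as well.

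The components of the fibres of $\hat S\to X$ are the added points and the inessential classes. As for any continuous map between compact metric spaces, these components define a closed relation. By [RS], its quotient $\hat X$ is homeomorphic to $\hat S$. The induced surjection $\hat X\to X$ only identifies some of the added points, and $\Phi$ lifts to $\hat X$.

By (4), $H_1(S\setminus B)\to H_1(S)$ is not onto, so $\hat X$ has smaller genus than $S$. Either $X=\hat X$, or $X$ has a local cut point. In both cases $X\not\cong S$.

The next lemma therefore completes the proof of (a).

**Lemma 6.** *No class is essential if and only if $F$ is filling.*

*Proof.* If $H_1(W)\to H_1(S)$ is onto, then no class is essential, by (4). Conversely, suppose no class is essential. Any element of $\check H^1(A)$ vanishes on each component, hence on a relatively open and closed neighbourhood of each component, hence on $A$. Then (4) with $B=A$ shows that $H_1(W)\to H_1(S)$ is onto. It remains to compute the image of this map.

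Let $r:\mathbb G\to G$ collapse the junctions and the vertical segments. Then $G$ is a graph, and $H_1(G)=H_1(\mathbb G)=H_1(S)$. Form a graph $\Gamma$ by splitting each vertex of $G$ into one vertex for each class of gates joined by chains of links.

The edge path traced by $F^n(R_i)$ lifts to $\Gamma$. For large $n$ it uses every edge, so $\Gamma$ is connected. The two graphs have the same edges, so $H_1(\Gamma)\subset H_1(G)$. By Euler characteristic, equality holds exactly when $F$ is filling.

We claim that the homology of $W^+=\bigcup_{n\ge0}F^n(\operatorname{int}Q)$ has image $H_1(\Gamma)$. On each open set $F^n(\operatorname{int}Q_i)$, the map $r$ lifts to $\Gamma$. The lift is unique along each arc $F^n(\ell)$, where $\ell$ is a full horizontal segment of $\operatorname{int}Q$. By (NR), two such arcs that meet are nested. So the lifts agree on overlaps, and the image lies in $H_1(\Gamma)$.

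Conversely, each link is realized by an arc in $W^+$ that passes through the junction and has both ends in $\operatorname{int}Q$. Joining such arcs inside the rectangles $\operatorname{int}Q_i$ realizes every loop of $\Gamma$ up to homotopy. This proves the claim.

Finally, $W$ is the increasing union of the sets $F^{-n}(W^+)$. Their images in $H_1(S)$ are nested and have equal dimension. So $H_1(W)$ also has image $H_1(\Gamma)$. ∎

## 6. The singularities: proof of (b) and (c)

Regard $Y$ as an open subset of the closed surface $\hat X$. By Lemma 4, its complement is countable and has finitely many accumulation points. We extend the complex structure first over the isolated points of $\hat X\setminus Y$, and then over the accumulation points. One argument serves for both steps.

Suppose the structure is already defined on a punctured disc around $x\notin Y$. Uniformize this punctured disc as $\{a<|w|<b\}$, with $|w|\to a$ at $x$. Write $\sigma=\sigma(w)|dw|$, which is defined off a countable set. If $a>0$, fix $a'\in(a,b)$. The Cauchy–Schwarz inequality gives
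$$\int_0^{2\pi}\!\!\int_a^{a'}\sigma(te^{i\theta})\,dt\,d\theta\le\Big(2\pi\log(a'/a)\,\operatorname{Area}_\sigma(Y)\Big)^{1/2}<\infty.$$
All but countably many of these radial segments lie in $Y$. So one of them lies in $Y$, tends to $x$ and has finite length. This contradicts Lemma 5.

Hence $a=0$, and $w$ extends to a chart at $x$. The extension is unique by Riemann's removable singularity theorem. Thus $\hat X$ is a compact Riemann surface.

An integrable holomorphic quadratic differential on a punctured disc has at worst a simple pole at the puncture. So $\omega$ is meromorphic at the isolated points of $\hat X\setminus Y$. Let $\Sigma$ be the set of accumulation points of the resulting zeros and poles. It is finite. At any remaining point outside $\Sigma$, $\omega$ is holomorphic on a punctured neighbourhood, so it again has at worst a simple pole.

Every point of $\hat X\setminus\Sigma$ therefore has a coordinate in which $\omega=w^{k-2}dw^2$ with $k\ge1$. This is the $k$-pronged model, and it is regular when $k=2$. So the horizontal and vertical foliations of $\omega$, with transverse measures $|dy|$ and $|dx|$, have singularities of the required kind.

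On $Y$ the derivative of $\Phi$ is $\pm\operatorname{diag}(\lambda,\lambda^{-1})$. Hence the lift of $\Phi$ preserves both foliations and scales their measures by $\lambda^{\pm1}$. It preserves the number of prongs, and so it preserves $\Sigma$. This proves (b) and (c). ∎

## 7. The filling hypothesis cannot be dropped

Let $S$ be the torus. Let $\mathbb G$ have one junction $J$ and two strips $a$ and $b$, running from the gates $a^-,b^-$ to the gates $a^+,b^+$. Choose five disjoint horizontal lanes of equal height in each strip, away from $\partial\mathbb G$. Number them so that their ends occur around $J$ in the order
$$a_1^-,\dots,a_5^-,\quad b_5^-,\dots,b_1^-,\quad a_5^+,\dots,a_1^+,\quad b_1^+,\dots,b_5^+.$$

Map $J$ onto a thin cross in $J$ whose arms end at $a_1^-,b_3^-,a_3^+,b_5^+$. Do this so that each gate maps into itself and $\operatorname{int}J$ is attracted to a fixed point. Map the strips along the lanes, affinely on each crossing, by
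$$a\mapsto a_1\,\bar b_1\,b_2\,\bar a_2\,a_3,\qquad b\mapsto b_3\,\bar b_4\,a_4\,\bar a_5\,b_5,$$
where a bar denotes reversal. The eight connecting bands inside $J$ join the pairs
$$a_2^-a_3^-,\ \ a_4^-b_4^-,\ \ a_5^-b_5^-;\qquad b_2^-b_1^-,\ \ a_5^+a_4^+;\qquad a_2^+b_2^+,\ \ a_1^+b_1^+,\ \ b_3^+b_4^+.$$
Each of the three groups lies between two consecutive arms of the cross, and no two pairs interleave. So the bands can be drawn disjointly. We obtain an orientation-preserving embedding $F:\mathbb G\to\operatorname{int}\mathbb G$.

By Euler characteristic, the region between $\partial\mathbb G$ and its image is an annulus. So $F$ extends over the complementary disc with a single source. All of this can be done smoothly.

The result is a Markov thick graph map with
$$M=\begin{pmatrix}3&2\\2&3\end{pmatrix}.$$
Every band joins two gates of the same sign, and $F$ maps each gate into itself. Hence no link joins $\{a^-,b^-\}$ to $\{a^+,b^+\}$. So $F$ is not filling, and by (a) its zero-entropy quotient is not a torus.

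Two further conditions appear in the definition in [C], and neither excludes this example.

- If the graph map is required to be monotone on each edge, declare the eight gaps between crossings to be junctions. The matrix remains irreducible and aperiodic, and $F$ is unchanged.
- Iterates of vertical segments shrink, as required. This condition must be read for segments only, as it is in [CH1]. Every iterate of a periodic junction of a Markov map contains both a sink and a point of a gate.
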